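\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of the super-Brownian limit for SIR epidemics\\
in dimensions four and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hong's theorem that the rescaled long-range SIR
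epidemic in $d\geq4$ converges to a super-Brownian motion with drift. The
suppressed births are evaluated by applying the generator to one quadratic
function of the configuration, and the errors are controlled by one exponential
supermartingale. The proof also corrects the constant in the drift. In $d=4$ it
is $9/(4\pi^2)$, half the value originally stated.
\end{abstract}

\section{Introduction}

Durrett and Perkins \cite{DP99} showed that in $d\geq2$ the long-range contact
process rescales to a super-Brownian motion, and that births onto occupied sites
leave only a constant negative drift in the limit. In the SIR
(susceptible/infected/recovered) epidemic, a site stays closed to births after
its particle has died. For village versions of this model in $d\leq3$, Lalley
\cite{L09} and Lalley and Zheng \cite{LZ10} obtained limits in which mass is
killed at a rate given by the local time. Hong \cite{H23} treated $d\geq4$, where
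the effect is again a constant drift. His argument adapts that of \cite{DP99}. It
places the epidemic between two auxiliary processes and approximates the
suppressed births in several stages, using moment estimates over family trees of
up to four particles. Here we prove the limit theorem directly from the generator
of the epidemic.

Fix $d\geq4$ and $\theta\in\R$. Let $N\to\infty$ along any sequence, and define
the range $R>0$ by
\begin{equation}\label{eq:R}
R^d=\begin{cases}N,& d\geq5,\\ N\log N,& d=4.\end{cases}
\end{equation}
Neither $N$ nor $R$ has to be an integer. Put
\[
\cL=\Z^d/(R\sqrt N),\qquad
\cN=\{x\in\cL:0<\|x\|_\infty\leq N^{-1/2}\},\qquad
\psi=|\cN|\sim 2^dR^d .
\]
At time $0$ a finite set $\xi_0\subset\cL$ is infected and all other sites are
susceptible. The rescaled epidemic follows two rules.
\begin{itemize}
\item[(a)] An infected site recovers at rate $N$ and is then immune forever.
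\item[(b)] At rate $N+\theta$, an infected site $x$ attempts a birth at a uniform
site of $x+\cN$. That site becomes infected if it is susceptible. Otherwise the
birth is suppressed.
\end{itemize}
Let $\xi_t$ be the infected set at time $t$, and set
$X^N_t=N^{-1}\sum_{x\in\xi_t}\delta_x$.

We write $M_F(\R^d)$ for the finite measures with the weak topology, $\Omega_X$
for the Skorohod space $D([0,\infty),M_F(\R^d))$, and $\mu(\phi)$ for
$\int\phi\,d\mu$. Super-Brownian motion with branching rate $2$, diffusion
coefficient $1/3$ and drift $\theta_0$, started at $X_0$, is the continuous
$M_F(\R^d)$-valued process such that, for all $\phi\in C_b^2(\R^d)$,
\begin{equation}\label{eq:MP}
\begin{gathered}
M_t(\phi)=X_t(\phi)-X_0(\phi)-\int_0^tX_s\big(\tfrac16\Delta\phi+\theta_0\phi\big)\,ds\\
\text{is a martingale with }\la M(\phi)\ra_t=2\int_0^tX_s(\phi^2)\,ds .
\end{gathered}
\end{equation}
This determines its law \cite[Section II.5]{Per02}. Let $p_n$ be the probability
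that a sum of $n$ independent uniform points of $[-1,1]^d$ lies in $[-1,1]^d$,
and define
\begin{equation}\label{eq:b}
b_4=\frac{9}{4\pi^2},\qquad
b_d=2^{-d}\sum_{n=1}^\infty(n+1)\,p_n\quad(d\geq5).
\end{equation}

\begin{theorem}\label{thm}
Let $d\geq4$, and suppose that $X_0^N\to X_0$ in $M_F(\R^d)$ with $X_0$ atomless.
Then $X^N$ converges in law on $\Omega_X$ to super-Brownian motion started at
$X_0$, with branching rate $2$, diffusion coefficient $1/3$ and drift
$\theta-b_d$.
\end{theorem}

\begin{remark}\label{rem:const}
The model, the hypotheses and the mode of convergence are those of
\cite[Theorem~1.1]{H23}, but the constant is different. The value stated there is
$9/(2\pi^2)$ for $d=4$, and for $d\geq5$ it is a series equal to
$2^{-d}\sum_{n\geq1}(2n+3)p_n$. Theorem~\ref{thm} shows that these values must be
replaced by \eqref{eq:b}. Appendix~\ref{app} traces the difference to a step of
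\cite{H23} that counts the same particle several times.
\end{remark}

The idea of the proof is as follows. Let $\rho(z)$ be the indicator that the site
$z$ has ever been infected. Let $V(z)$ be the mean number of births that $z$ would
receive in the next $L$ generations of a critical branching random walk started
from the infected set, where $L$ is slightly smaller than $N$. The expression
\[
\rho(z)V(z)+\tfrac12V(z)^2
\]
estimates the number of collisions at $z$ that are already to be expected. Its
first term pairs a future birth with the past, and its second pairs two future
births. We sum it against a test function and apply the generator. The result is
$b_d$ times the infected mass, minus the rate of suppressed births, plus errors.
The sum itself, its martingale part and the main error are all small once a
certain potential, linear in the configuration, is uniformly small. We prove the
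latter with an exponential supermartingale.

Several ingredients come from earlier work. The decomposition and the compactness
argument in Section~\ref{sec:main} follow the standard scheme used in
\cite{DP99,H23}. Removing a rapidly varying drift by a small corrector is the
perturbed test function method \cite{PSV77}. Our corrector is a discrete relative
of the Tanaka formulas for collision and self-intersection local times of
superprocesses \cite{BEP91,R92}. The closest precedent for Section~\ref{sec:pot}
is \cite{H21}, where a discrete Tanaka formula and exponential moments give
uniform bounds on branching random walk local times in $d=2,3$. The estimates in
Lemma~\ref{lem:rw} are of a classical kind (compare \cite{BDS89,DP99}), and we
include their proof. No result of \cite{H23} is used.

\section{Proof of the main result}\label{sec:main}

We identify subsets of $\cL$ with their indicators. For functions on $\cL$ put
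$(f,g)=\sum_xf(x)g(x)$ and $f*g(x)=\sum_yf(x-y)g(y)$. Products and powers are
pointwise. All our convolution kernels are symmetric, so they may be moved from
one side of $(\cdot,\cdot)$ to the other. Let $D=1_{\cN}/\psi$, and let $D_n$ be
its $n$-fold convolution.

\medskip\noindent\textbf{Conventions.}
Throughout, $N$ is large and $T<\infty$ is arbitrary. The constants $c,C>0$ may
depend on $d,\theta,T$, the test function and $\sup_NX_0^N(1)$. A process
depending on $N$ is \emph{negligible} if the supremum of its absolute value over
$[0,T]$ tends to $0$ in probability for every $T$.

\medskip
Let $\rho_t=\bigcup_{s\leq t}\xi_s$. The pair $(\xi_t,\rho_t)$ is a Markov chain.
For fixed $N$ the size $|\rho_t|$ is dominated by a Yule process, so the chain
does not explode and $|\rho_t|$ has all moments. Births onto $y$ are attempted at
rate $(N+\theta)D*\xi(y)$ and suppressed at rate
\[
\kappa(y)=(N+\theta)\,\rho(y)\,D*\xi(y).
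\]
For a function $F$ of two finitely supported functions on $\cL$, write
\[
\nabla^+F(y)=F(\xi+1_{\{y\}},\rho+1_{\{y\}})-F(\xi,\rho),\qquad
\nabla^-F(y)=F(\xi-1_{\{y\}},\rho)-F(\xi,\rho).
\]
The generator of the chain is
\begin{equation}\label{eq:gen}
\cA F=\big((N+\theta)D*\xi-\kappa,\ \nabla^+F\big)+N\big(\xi,\nabla^-F\big).
\end{equation}
Thus $F_t-F_0-\int_0^t\cA F_s\,ds$ is a local martingale. Its predictable
quadratic variation is the time integral of the right side of \eqref{eq:gen} with
$\nabla^\pm F$ replaced by their squares.

Take $F=X^N(\phi)$ with $\phi$ bounded, and put
$\Delta_N\phi=(N+\theta)(D*\phi-\phi)$. We obtain
\begin{equation}\label{eq:dec}
X^N_t(\phi)=X^N_0(\phi)+\int_0^tX^N_s(\Delta_N\phi+\theta\phi)\,ds
-K_t(\phi)+M^N_t(\phi),
\end{equation}
where
\[
K_t(\phi)=\frac1N\int_0^t(\kappa_s,\phi)\,ds
\]
is the \emph{collision term}. The martingale $M^N(\phi)$ has jumps of size at most
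$\|\phi\|_\infty/N$, and
\begin{equation}\label{eq:qv}
\la M^N(\phi)\ra_t=\int_0^tX^N_s\Big(\big(1+\tfrac\theta N\big)D*\phi^2+\phi^2\Big)ds
-\frac1NK_t(\phi^2).
\end{equation}

\begin{lemma}\label{lem:mom}
We have $\E\sup_{t\leq T}X^N_t(1)^2\leq C$, $\ \E K_T(1)\leq C$ and
$\E|\rho_T|\leq CN^2$.
\end{lemma}

\begin{proof}
For $\phi=1$, equations \eqref{eq:dec} and \eqref{eq:qv} give
\[
X^N_t(1)+K_t(1)=X^N_0(1)+\theta\int_0^tX^N_s(1)\,ds+M^N_t(1),\qquad
\la M^N(1)\ra_t\leq3\int_0^tX^N_s(1)\,ds .
\]
Both terms on the left of the first identity are nonnegative. Doob's inequality
and Gronwall's lemma yield the first bound, and taking expectations then yields
the second. The third holds because $|\rho_t|$ increases at rate at most
$(N+\theta)NX^N_t(1)$.
\end{proof}

The remaining work is contained in the next statement.

\begin{proposition}\label{prop}
Under the hypotheses of Theorem~\ref{thm}, the process
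$K_t(\phi)-b_d\int_0^tX^N_s(\phi)\,ds$ is negligible for every bounded Lipschitz
function $\phi$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm} assuming Proposition~\ref{prop}]
Let $\phi\in C_b^3(\R^d)$. By Taylor's formula, $\Delta_N\phi\to\frac16\Delta\phi$
and $D*\phi^2\to\phi^2$ uniformly. Hence \eqref{eq:dec}, \eqref{eq:qv},
Lemma~\ref{lem:mom} and Proposition~\ref{prop} show that, up to negligible
processes,
\begin{equation}\label{eq:approx}
\begin{aligned}
M^N_t(\phi)&\approx X^N_t(\phi)-X^N_0(\phi)
-\int_0^tX^N_s\big(\tfrac16\Delta\phi+(\theta-b_d)\phi\big)\,ds,\\
\la M^N(\phi)\ra_t&\approx2\int_0^tX^N_s(\phi^2)\,ds .
\end{aligned}
\end{equation}

Call a sequence $C$-tight if it is tight in the Skorohod topology and its limit
points are continuous. By Jakubowski's criterion \cite[Theorem II.4.1]{Per02},
$(X^N)$ is $C$-tight provided that
\begin{itemize}
\item[(i)] $(X^N(\phi))$ is $C$-tight for each $\phi\in C_b^3(\R^d)$;
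\item[(ii)] $\sup_{t\leq T}X^N_t(\{|x|\geq r\})\to0$ in probability as
$r\to\infty$, uniformly in $N$.
\end{itemize}
The integrals in \eqref{eq:approx} are Lipschitz on $[0,T]$ with constant
$C\sup_{t\leq T}X^N_t(1)$, so they are $C$-tight. Square integrable martingales
that start at $0$ and have $C$-tight predictable quadratic variations are tight
\cite[Theorem VI.4.13]{JS03}. As the jumps of $M^N(\phi)$ tend to zero, (i)
follows.

For (ii), take a smooth $g$ with $1_{\{|x|\geq1\}}\leq g\leq1_{\{|x|\geq1/2\}}$
and put $g_r(x)=g(x/r)$. Then $\Delta_Ng_r\leq C_0r^{-2}$ for some constant $C_0$.
By \eqref{eq:dec},
\[
e^{-\theta t}X^N_t\big(g_r+C_0r^{-2}(T-t)\big),\qquad 0\leq t\leq T,
\]
is a nonnegative supermartingale. Since $X_0^N$ converges, its initial value tends
to $0$ as $r\to\infty$, uniformly in $N$. The maximal inequality gives (ii).

Let $X$ be a subsequential limit, and define $M(\phi)$ by \eqref{eq:MP} with
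$\theta_0=\theta-b_d$. By \eqref{eq:approx}, the triple
$(X^N,M^N(\phi),\la M^N(\phi)\ra)$ converges in law along the subsequence to
$(X,M(\phi),2\int_0^\cdot X_s(\phi^2)ds)$. Burkholder's inequality and
Lemma~\ref{lem:mom} give
\[
\E\sup_{t\leq T}M^N_t(\phi)^4\leq C\,\E\la M^N(\phi)\ra_T^2+CN^{-4}\leq C .
\]
By uniform integrability, $M_t(\phi)$ and $M_t(\phi)^2-2\int_0^tX_s(\phi^2)ds$ are
martingales in the filtration of $X$. Mollification and dominated convergence
extend this to $\phi\in C_b^2(\R^d)$. So every limit point solves \eqref{eq:MP},
and uniqueness completes the proof.
\end{proof}

Proposition~\ref{prop} is proved in Section~\ref{sec:coll}, after the preparations
of Sections~\ref{sec:rw} and~\ref{sec:pot}.

\section{Random walk bounds and convergence of the constant}\label{sec:rw}

Put $q_n=R^{-d}n^{-d/2}$.

\begin{lemma}\label{lem:rw}
\textup{(i)} For all $n\geq1$ and $x\in\cL$, we have $D_n(x)\leq Cq_n$ and
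$|x|^2D_n(x)\leq Cnq_n/N$.

\noindent\textup{(ii)} As $n$ and $N$ both tend to infinity,
$D_n(0)/q_n\to(3/(2\pi))^{d/2}$.
\end{lemma}

\begin{proof}
Let $Y$ be uniform on $\sqrt N\cN$ and let $\ell=2\lfloor R\rfloor+1$. The
characteristic function of $Y$ is
\[
\chi(p)=\frac1\psi\bigg(\prod_{j=1}^d\frac{\sin(\ell p_j/2R)}{\sin(p_j/2R)}-1\bigg).
\]
With $\mathbb T=[-\pi R,\pi R]^d$, Fourier inversion reads
\[
R^dD_n(x)=(2\pi)^{-d}\int_{\mathbb T}\chi(p)^ne^{-i\sqrt N\,p\cdot x}\,dp .
\]
In particular $(2\pi)^{-d}\int_{\mathbb T}\chi^2=R^d/\psi\leq1$.

As $N\to\infty$, the law of $Y$ tends to the uniform law on $[-1,1]^d$, whose
covariance matrix is $I/3$. For $|p|\leq1/d$ we have $|p\cdot Y|\leq1$, and so
$0\leq\chi(p)\leq1-c|p|^2$. For $p\in\mathbb T$ with $\|p\|_\infty\geq2\pi$, the
formula for $\chi$ gives
$|\chi(p)|\leq(\ell^{d-1}\pi R/\|p\|_\infty+1)/\psi\leq1/2$. On the bounded region
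in between, $\chi$ converges uniformly to $\prod_j(\sin p_j)/p_j$, whose modulus
is bounded away from $1$ there. Therefore
\[
|\chi(p)|\leq e^{-c\min(|p|^2,1)}\qquad\text{on }\mathbb T .
\]
For $n\geq2$, the region $|p|>1$ contributes at most
$e^{-c(n-2)}\int_{\mathbb T}\chi^2\leq Ce^{-cn}$ to the inversion integral. The
region $|p|\leq1$ contributes at most $Cn^{-d/2}$. This proves the first bound in
(i). Next, $\chi(p/\sqrt n)^n\to e^{-|p|^2/6}$ as $n,N\to\infty$. Substituting
$p/\sqrt n$ for $p$ in the region $|p|\leq1$ and using dominated convergence gives
(ii).

For the second bound in (i), write $D_n=D_j*D_{n-j}$ with $j=\lfloor n/2\rfloor$.
Since $|x|^2\leq2|y|^2+2|x-y|^2$ and $\sum_y|y|^2D_j(y)\leq dj/N$,
\[
|x|^2D_n(x)\leq\frac{2d}N\big(j\|D_{n-j}\|_\infty+(n-j)\|D_j\|_\infty\big)
\leq Cnq_n/N .
\]
Both bounds are immediate for $n=1$.
\end{proof}

We now fix the cutoff and the truncated Green function:
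\[
\eps=(\log N)^{-1/4},\qquad L=\lceil\eps N\rceil,\qquad G=\sum_{n=1}^LD_n .
\]
By \eqref{eq:R}, $q_n=\eps^4N^{-1}n^{-2}$ if $d=4$, and $q_n\leq N^{-1}n^{-5/2}$ if
$d\geq5$. In both cases
\begin{equation}\label{eq:sums}
\sum_{n\leq2L}nq_n\leq\frac CN,\qquad
\sum_{n\leq2L}n^2q_n\leq C\eps^5,\qquad
q_L\leq\frac{C\eps^2}{N^3}.
\end{equation}
The constant $b_d$ will arise from the nonnegative kernel
\[
J=G(0)D+\tfrac12\big(G^2+D*G^2\big).
\]

\begin{lemma}\label{lem:J}
We have $N(J,1)\to b_d$. For bounded Lipschitz $\phi$, we have
$\|NJ*\phi-b_d\phi\|_\infty\to0$.
\end{lemma}

\begin{proof}
The total mass is $(J,1)=G(0)+G*G(0)$. In this expression the coefficient of
$D_n(0)$ equals $n$ for $n\leq L$, is at most $n$ for $L<n\leq2L$, and vanishes
for $n>2L$. By \eqref{eq:sums}, the terms with $n>L$ add at most
$CNL^2q_L\leq C\eps^4$ to $N(J,1)$. So we need the limit of
$N\sum_{n\leq L}nD_n(0)$.

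Let $d\geq5$. Then $D_1(0)=0$. For fixed $n\geq2$, $\psi D_n(0)$ is the
probability that the walk lies in $\cN$ after $n-1$ steps, and this tends to
$p_{n-1}$. Since $N/\psi\to2^{-d}$ and $NnD_n(0)\leq Cn^{-3/2}$, the limit is
$2^{-d}\sum_{n\geq2}np_{n-1}=b_d$. For $d=4$, Lemma~\ref{lem:rw} and
$\log L\sim\log N$ give
\[
N\sum_{n\leq L}nD_n(0)=\frac1{\log N}\sum_{n\leq L}\frac1n\,\frac{D_n(0)}{q_n}
\longrightarrow\frac9{4\pi^2}.
\]

Finally, $|x|^2G(x)\leq CN^{-2}$ by Lemma~\ref{lem:rw}(i) and \eqref{eq:sums}, and
$(G,1)=L$. Hence $\sum_x|x|^2G(x)^2\leq C\eps/N$. A step of $D$ has length at most
$\sqrt{d/N}$, so $N\sum_x|x|^2J(x)\leq C\eps$. By Cauchy--Schwarz,
$N\sum_x|x|J(x)\to0$, which gives the second claim.
\end{proof}

\section{A uniform bound for the potential}\label{sec:pot}

Define
\[
V=G*\xi,\qquad m=\rho+V,\qquad u=G*m=G*\rho+G*G*\xi .
\]
We call $u$ the potential. The next lemma is the only place where we use that
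$X_0$ has no atoms.

\begin{lemma}\label{lem:pot}
The process $\|u_t\|_\infty$ is negligible.
\end{lemma}

\begin{proof}
Put
\[
A=\sum_{n=1}^{2L}D_n,\qquad B=\sum_{n=1}^{2L}nD_n,\qquad
w=B*\xi+\tfrac12A*\rho .
\]
Since $G\leq A$ and $G*G\leq B$, we have $u\leq2w$, so it is enough to treat $w$.
Lemma~\ref{lem:rw}(i), \eqref{eq:sums} and Cauchy--Schwarz give
\begin{equation}\label{eq:B}
B\leq\frac CN,\qquad |x|^2B(x)\leq\frac{C\eps^5}N,\qquad
B^2\leq A\sum_{n\leq2L}n^2D_n\leq C\eps^5A .
\end{equation}
Also $A\leq B\leq2LA$, and by shifting the index of summation,
\begin{equation}\label{eq:shift}
D*B-B=2LD_{2L+1}-A,\qquad D*A\leq A+D_{2L+1}.
\end{equation}

\emph{Step 1. The initial value.} We have $w_0\leq2B*\xi_0$. For $r>0$, the first
two bounds in \eqref{eq:B} give
\[
w_0(z)\leq CX_0^N(\{x:|x-z|\leq r\})+C\eps^5r^{-2}.
\]
The mass of this ball is at most the square root of
$(X_0^N\times X_0^N)(\{|x-y|\leq2r\})$, whatever $z$ is. By weak convergence,
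\[
\limsup_{N\to\infty}\|w_0\|_\infty\leq C\,(X_0\times X_0)(\{|x-y|\leq2r\})^{1/2}.
\]
As $X_0$ is atomless, letting $r\downarrow0$ shows that $\|w_0\|_\infty\to0$.

\emph{Step 2. One site.} Fix $z\in\cL$ and let
$\lambda=\eps^{-9/2}=(\log N)^{9/8}$. An infection at $y$ raises $w(z)$ by
$h(z-y)$, where $h=B+A/2\leq2B$. A recovery at $y$ lowers it by $B(z-y)$. By
\eqref{eq:B}, $\lambda h\leq1$. In \eqref{eq:gen} we may drop $\kappa$, because
$h\geq0$. Using $e^s-1\leq s+s^2$ for $|s|\leq1$, we get
\[
\cA e^{\lambda w(z)}\leq\lambda Ne^{\lambda w(z)}\,\Gamma*\xi(z),\qquad
\Gamma=\big(1+\tfrac\theta N\big)D*(h+\lambda h^2)-B+\lambda B^2 .
\]
Now $|\theta|h/N\leq C\eps A$ and $\lambda B^2\leq\lambda h^2\leq C\eps^{1/2}A$.
For large $N$ it follows that $(1+\theta/N)(h+\lambda h^2)\leq B+\frac34A$ and
$\lambda B^2\leq\frac14A$. So by \eqref{eq:shift},
\[
\Gamma\leq D*B-B+\tfrac34D*A+\tfrac14A\leq3LD_{2L+1}.
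\]
Together with \eqref{eq:sums}, this yields
$N\,\Gamma*\xi\leq CNLq_L|\xi|\leq C_1\eps^3X^N(1)$ for some constant $C_1$. Hence
\[
\exp\Big(\lambda w_t(z)-\lambda C_1\eps^3\int_0^tX^N_s(1)\,ds\Big)
\]
is a nonnegative supermartingale. For each $a>0$, the maximal inequality gives
\begin{equation}\label{eq:tail}
\P\Big(\sup_{t\leq T}w_t(z)>\|w_0\|_\infty+C_1\eps^3\int_0^TX^N_s(1)\,ds+a\Big)
\leq e^{-a(\log N)^{9/8}}.
\end{equation}

\emph{Step 3. All sites.} By Lemma~\ref{lem:mom}, $|\rho_T|\leq N^3$ with
probability tending to one. On this event every site of $\rho_T$ is joined to
$\xi_0$ by at most $N^3$ steps of $D$. So for all $t\leq T$, the function $w_t$
vanishes outside the set of sites within $N^3+2L$ steps of $\xi_0$. This set is
deterministic and has at most $N^C$ elements, and
$N^Ce^{-a(\log N)^{9/8}}\to0$. A union bound in \eqref{eq:tail}, Step~1 and
Lemma~\ref{lem:mom} finish the proof.
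\end{proof}

\section{Convergence of the collision term}\label{sec:coll}

\begin{proof}[Proof of Proposition~\ref{prop}]
Define the corrector
\[
Q=\frac1N\big(\phi,\ \rho V+\tfrac12V^2\big),
\]
and put $U=G*(\phi m)$ and $k=\frac12G^2*\phi$. An infection at $y$ adds
$1_{\{y\}}$ to $\rho$ and $G(\cdot-y)$ to $V$. A recovery at $y$ subtracts
$G(\cdot-y)$ from $V$. Expanding the products, we find
\begin{equation}\label{eq:jumps}
f^+:=N\nabla^+Q=U+k+\phi V+G(0)\phi,\qquad f^-:=N\nabla^-Q=-U+k .
\end{equation}

Let $\eta=\|u\|_\infty+1/N$, which is negligible by Lemma~\ref{lem:pot}. We have
$|U|\leq\|\phi\|_\infty u$ and $V\leq G*\rho\leq u$. Lemma~\ref{lem:J} gives
$G(0)+(G^2,1)=(J,1)\leq C/N$. Also
$(1,\rho V+\frac12V^2)\leq(V,m)=(\xi,u)$. Therefore
\begin{equation}\label{eq:small}
\|f^\pm\|_\infty\leq C\eta,\qquad |Q|\leq C\eta X^N(1).
\end{equation}

By \eqref{eq:gen} and \eqref{eq:jumps},
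\[
\cA Q=(D*\xi-\xi,U)+(D*\xi,\phi V)+(\xi,J*\phi)
+\frac1N\big(\theta D*\xi-\kappa,\ f^+\big).
\]
Since $D*G-G=D_{L+1}-D$ and $m=\rho+V$, the first term is
\[
(D*\xi-\xi,U)=(D_{L+1}*\xi,\phi m)-(D*\xi,\phi\rho)-(D*\xi,\phi V).
\]
The two terms containing $\phi V$ cancel, and
$(D*\xi,\phi\rho)=(\kappa,\phi)/(N+\theta)$. This leaves the exact identity
\begin{equation}\label{eq:key}
\cA Q=X^N(NJ*\phi)-\frac{(\kappa,\phi)}{N+\theta}+\cE,\qquad
\cE=(D_{L+1}*\xi,\phi m)+\frac1N\big(\theta D*\xi-\kappa,\ f^+\big).
\end{equation}
Let $Z_t=Q_t-Q_0-\int_0^t\cA Q_s\,ds$. Integrating \eqref{eq:key} gives
\begin{equation}\label{eq:int}
\frac N{N+\theta}K_t(\phi)-\int_0^tX^N_s(NJ*\phi)\,ds
=Q_0-Q_t+Z_t+\int_0^t\cE_s\,ds .
\end{equation}

We check that each term on the right is negligible. By Lemma~\ref{lem:mom}, the
random variables $S=\sup_{t\leq T}X^N_t(1)$, $K_T(1)$ and $N^{-2}|\rho_T|$ are
tight, while $\bar\eta=\sup_{t\leq T}\eta_t\to0$ in probability. First,
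$\sup_{t\leq T}|Q_t|\leq C\bar\eta S$ by \eqref{eq:small}. Second, the chain jumps
at total rate at most $3N^2X^N(1)$, and each jump of $Q$ is at most $C\eta/N$ in
size. So $\la Z\ra_T\leq C\bar\eta^2S$, and $Z$ is negligible by Lenglart's
inequality
\[
\P\Big(\sup_{t\leq T}|Z_t|>a\Big)\leq a'/a^2+\P\big(\la Z\ra_T\geq a'\big),
\qquad a,a'>0 .
\]
Third, \eqref{eq:sums} gives $\|D_{L+1}*\xi\|_\infty\leq C\eps^2N^{-2}X^N(1)$, and
$(m,1)=|\rho|+L|\xi|\leq|\rho|+N^2X^N(1)$. With \eqref{eq:small}, this shows that
\[
\int_0^T|\cE_s|\,ds\leq C\eps^2S\big(N^{-2}|\rho_T|+S\big)
+C\bar\eta\big(S+K_T(1)\big)\longrightarrow0\quad\text{in probability}.
\]

The left side of \eqref{eq:int} is therefore negligible. By Lemmas~\ref{lem:mom}
and~\ref{lem:J}, it differs from $K_t(\phi)-b_d\int_0^tX^N_s(\phi)\,ds$ by a
negligible process.
\end{proof}

\begin{remark}
Section~2 of \cite{H23} also allows a set $H^N$ of initially recovered sites. It
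assumes that the branching random walk with no suppression sends $o(N)$ births
onto $H^N$ in expectation by each fixed time. Theorem~\ref{thm} holds in that
setting too. Keep $\rho_t=\bigcup_{s\leq t}\xi_s$, and add
$\kappa'=(N+\theta)1_{H^N}D*\xi$ to $\kappa$. Apart from the bounds
$0\leq\kappa\leq(N+\theta)D*\xi$, the form of $\kappa$ was used only to derive
\eqref{eq:key}, where $(\kappa,\phi)$ now becomes $(\kappa-\kappa',\phi)$. The
epidemic is dominated by the branching random walk, so
$N^{-1}\E\int_0^T(\kappa'_s,1)\,ds\to0$. The extra term in \eqref{eq:int} is thus
negligible.
\end{remark}

\appendix
\section{Comparison with the constant in \cite{H23}}\label{app}

This appendix is not needed for Theorem~\ref{thm}. Let $H_k$ be the number of
heads in the first $k$ tosses of a fair coin. Let $\Sigma_k$ be the sum of $H_k$
independent uniform points of $\mathbb B=[-1,1]^d$, and let $W$ be a further
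independent uniform point. For $d\geq5$ the constant in \cite[(1.5)]{H23} is
$b_d'$, where
\[
2^db_d'=\sum_{k\geq1}\P\big(\Sigma_k\in\mathbb B\setminus\{0\}\big)
+\sum_{l,j\geq0}2^{-l-j-1}\binom{l+j}{l}\sum_{i=0}^j\P(W+\Sigma_{l+i}\in\mathbb B).
\]
For each $n\geq0$ we have $\sum_k\P(H_k=n)=2$ and $\sum_kk\,\P(H_k=n)=4n+2$. The
first sum above is therefore $2\sum_{n\geq1}p_n$. In the second, the weights with
$j\geq i$ add up to the probability that at least $i$ tails precede the
$(l+1)$st head, which is $\P(H_{l+i}\leq l)$. Summing this over $l+i=k$ gives
$\E(k+1-H_k)=1+k/2$. So the second sum is
\[
\sum_{n\geq1}p_n\sum_{k\geq0}(1+k/2)\,\P(H_k=n-1)=\sum_{n\geq1}(2n+1)p_n .
\]
Hence $b_d'=2^{-d}\sum_{n\geq1}(2n+3)p_n>2b_d$, as claimed in
Remark~\ref{rem:const}.

The discrepancy enters in \cite[Lemma 5.3]{H23}. There the number of visited
\emph{sites} next to a particle is replaced by the number of \emph{labels} located
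at those sites. In that labelling a parent receives a new label at every birth,
without moving, so a particle carries about two labels on average. The supporting
estimate \cite[Lemma 6.2]{H23} assigns probability $O(1/\psi)$ to the event that
two labels have the same position. This fails for two labels of the same particle.

\begin{thebibliography}{99}

\bibitem{BEP91}
M.~T. Barlow, S.~N. Evans and E.~A. Perkins.
Collision local times and measure-valued processes.
\emph{Canad. J. Math.} 43 (1991), 897--938.

\bibitem{BDS89}
M.~Bramson, R.~Durrett and G.~Swindle.
Statistical mechanics of crabgrass.
\emph{Ann. Probab.} 17 (1989), 444--481.

\bibitem{DP99}
R.~Durrett and E.~A. Perkins.
Rescaled contact processes converge to super-Brownian motion in two or more
dimensions.
\emph{Probab. Theory Related Fields} 114 (1999), 309--399.

\bibitem{H21}
J.~Hong.
An upper bound for $p_c$ in range-$R$ bond percolation in two and three
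dimensions. arXiv:2107.14173 (2021).

\bibitem{H23}
J.~Hong.
Rescaled SIR epidemic processes converge to super-Brownian motion in four or more
dimensions. arXiv:2309.08926 (2023).

\bibitem{JS03}
J.~Jacod and A.~N. Shiryaev.
\emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, 2003.

\bibitem{L09}
S.~P. Lalley.
Spatial epidemics: critical behavior in one dimension.
\emph{Probab. Theory Related Fields} 144 (2009), 429--469.

\bibitem{LZ10}
S.~P. Lalley and X.~Zheng.
Spatial epidemics and local times for critical branching random walks in
dimensions 2 and 3.
\emph{Probab. Theory Related Fields} 148 (2010), 527--566.

\bibitem{PSV77}
G.~C. Papanicolaou, D.~Stroock and S.~R.~S. Varadhan.
Martingale approach to some limit theorems.
In \emph{Papers from the Duke Turbulence Conference}, Duke Univ. Math. Ser. III,
1977.

\bibitem{Per02}
E.~A. Perkins.
Dawson--Watanabe superprocesses and measure-valued diffusions.
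In \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1999)},
Lecture Notes in Math. 1781, Springer, 2002.

\bibitem{R92}
J.~Rosen.
Renormalization and limit theorems for self-intersections of superprocesses.
\emph{Ann. Probab.} 20 (1992), 1341--1368.

\end{thebibliography}

\end{document}
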